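\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\hz}{\hat{0}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the classification of\\
Eulerian binomial and Sheffer factorial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg and Readdy determined the factorial functions of Eulerian
binomial posets and of Eulerian Sheffer posets. We give a short,
self-contained proof of their classification, including the
description of the intervals. The Boolean, butterfly and suspended
Boolean cases all follow from one observation about the graph formed by
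the elements of ranks $1$ and $2$. The cubical case follows from two
inequalities, which also exclude every other Sheffer factorial function
accompanying $B(n)=n!$. No exceptional ranks need to be checked.
\end{abstract}

\section{Introduction}

Doubilet, Rota and Stanley~\cite{DRS} defined binomial posets in order
to account for the denominators that appear in generating functions.
In such a poset the number $B(n)$ of maximal chains of an interval
depends only on its length $n$. The Sheffer posets of
Reiner~\cite{Reiner} and of Ehrenborg and Readdy~\cite{ER95} allow the
intervals that start at the minimal element to have their own chain
count $D(n)$.

A poset with graded intervals is \emph{Eulerian} if each interval of
positive length has as many elements of even rank as of odd rank. Face
lattices of polytopes are the standard examples. For a binomial or
Sheffer poset this condition is a system of equations in $B$ and $D$.
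The equations alone leave about half of the values free, and the problem
is to decide which solutions come from posets.

Ehrenborg and Readdy~\cite{ER} solved this problem. An Eulerian binomial
poset has $B(n)=n!$ or $B(n)=2^{n-1}$. For an Eulerian Sheffer poset,
the first alternative leaves three choices of $D$ and the second leaves
an infinite family. These results are Theorems~\ref{thm_binomial},
\ref{thm_Boolean} and~\ref{thm_butterfly} below. Their proof compares a
poset with a known model at the first rank where the two differ. It
confines the differing value to a short list and then eliminates the
entries. For Sheffer posets with $B(n)=n!$ this takes more than a dozen
separate exclusions, one of which reaches an interval of length $14$.
Bidkhori~\cite{Bidkhori} extended the method to finite posets. She
showed, among other things, that a finite Eulerian binomial poset of odd
rank at least $5$ consists of Boolean algebras or of butterflies glued
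at their two ends.

We keep the comparison with a model, which is the idea of
\cite[Lemmas~2.12 and~4.8]{ER}, but we never list the possible values.
When the intervals of length $3$ are digons or triangles, an elementary
graph argument shows that a value differing from the model is at least
twice as large, while the Eulerian condition makes it less than twice as
large. All remaining posets are compared with the cube. There a value
that is too large forces a positive quantity to be at most zero, and a
value that is too small is ruled out by the pigeonhole principle.

The divisibility supplied by our graph argument
(Lemma~\ref{lem_graph}) is a weak form of Bidkhori's decomposition,
obtained here in a few lines. She also counts atoms below coatoms, and
she treats the cubical factorial function in finite even rank, so we
claim no priority for the idea behind Lemma~\ref{lem_pigeon}. The
contribution of this note is the shorter route through the whole
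classification. No result of~\cite{Bidkhori} or~\cite{ER} is assumed.

\section{Eulerian binomial posets}

We use the poset terminology of~\cite{Stanley}. An interval of length
$n$ is called an $n$-interval, and ranks inside an interval are measured
from its least element.

\begin{definition}
Let $P$ be a locally finite poset that has a least element $\hz$, an
infinite chain, and only graded intervals. It is \emph{binomial} if all
$n$-intervals have the same number $B(n)$ of maximal chains.
\end{definition}

Sorting maximal chains by their element of rank $k$ shows that an
$n$-interval has $B(n)/(B(k)B(n-k))$ elements of that rank. In
particular it has $A(n)=B(n)/B(n-1)$ atoms and as many coatoms. Thus $P$
is Eulerian exactly when
\begin{equation}\label{eq_Euler}
  \sum_{k=0}^{N}\frac{(-1)^k}{B(k)\,B(N-k)}=0
  \qquad\text{for all } N\ge 1 .
\end{equation}
With $b(t)=\sum_{n\ge0}t^n/B(n)$, this says that $b(t)\,b(-t)=1$. In any
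Eulerian poset a $2$-interval has exactly two middle elements, that is,
it is a \emph{diamond}.

\begin{example}
The finite sets of positive integers form a binomial poset $\mathbb B$
with $B(n)=n!$ and $b(t)=e^t$. Its $n$-intervals are Boolean algebras
$B_n$. The \emph{butterfly poset} $\mathbb T$ has a least element and two
elements of each positive rank, and elements of different ranks are
always comparable. It has $B(n)=2^{n-1}$ for $n\ge1$ and
$b(t)=(2+t)/(2-t)$. We write $T_n$ for its $n$-interval. Both posets are
Eulerian.
\end{example}

\begin{theorem}[{\cite[Theorem~2.8]{ER}}]\label{thm_binomial}
In an Eulerian binomial poset, one of the following holds for all
$n\ge1$:
\begin{enumerate}
\item[(i)] $B(n)=n!$, and the $n$-intervals are isomorphic to $B_n$;
\item[(ii)] $B(n)=2^{n-1}$, and the $n$-intervals are isomorphic to $T_n$.
\end{enumerate}
\end{theorem}

Let $I$ be an Eulerian interval. Each element of rank $2$ covers two
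atoms, so the atoms and the elements of rank $2$ are the vertices and
edges of a loopless multigraph $G(I)$. The vertices and edges below an
element of rank $3$ form a $2$-regular subgraph, again because
$2$-intervals are diamonds.

\begin{lemma}\label{lem_graph}
Let $I=[x,y]$ be an Eulerian interval of length $n\ge3$ in which every
element of rank $3$ lies above exactly $q$ atoms.
\begin{enumerate}
\item[(a)] If $q=2$ and $[a,y]$ is isomorphic to $B_{n-1}$ or $T_{n-1}$
for each atom $a$, then every component of $G(I)$ has two vertices.
\item[(b)] If $q=3$ and $[a,y]\cong B_{n-1}$ for each atom $a$, then
every component of $G(I)$ is the complete simple graph $K_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two distinct edges at a vertex $a$ are atoms of $[a,y]$, so some element
$z$ covers both. The subgraph below $z$ is a digon if $q=2$ and a
triangle if $q=3$. In the first case the two edges have the same ends,
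so each vertex has exactly one neighbor. In the second case their other
ends are distinct and adjacent. Hence $G(I)$ is simple and its
components are complete, and every vertex has degree $n-1$.
\end{proof}

\begin{lemma}\label{lem_structure}
Let $I=[x,y]$ be an Eulerian $n$-interval. If every $k$-interval in $I$,
for $1\le k\le n$, has $k!$ maximal chains, then $I\cong B_n$. If every
such interval has $2^{k-1}$ maximal chains, then $I\cong T_n$.
\end{lemma}

\begin{proof}
In the second case each of the ranks $1,\dots,n-1$ has two elements, and
each element of rank at least $2$ covers two elements. Hence
$I\cong T_n$.

In the first case we use induction, the claim being clear for $n\le2$.
Let $S(z)$ be the set of atoms below $z$, so that $|S(z)|$ is the rank
of $z$. By Lemma~\ref{lem_graph}(b) we have $G(I)=K_n$. Fix an atom $a$
and label each edge at $a$ by its other end. An element $z\ge a$ of rank
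$k$ lies above $k-1$ of these edges, and their labels must fill the
$(k-1)$-element set $S(z)-\{a\}$. Since $[a,y]$ is Boolean, $S$ therefore
maps $[a,y]$ isomorphically onto the sets of atoms that contain $a$.
It follows that every set of atoms is of the form $S(z)$. It also
follows, by choosing $a\in S(z)$ when $z\ne x$, that
$S(z)\subseteq S(w)$ implies $z\le w$. So $S$ is an isomorphism onto
$B_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_binomial}]
For $N=4$, equation~\eqref{eq_Euler} reads $1/B(3)=1/8+1/B(4)$. Hence
$2A(3)=B(3)<8$, and $A(3)$ is $2$ or $3$. Let primes refer to
$\mathbb T$ in the first case and to $\mathbb B$ in the second. By
Lemma~\ref{lem_structure} it suffices to prove that $B=B'$.

Suppose that they first differ at $n$, so $n\ge4$. By
Lemma~\ref{lem_structure} the $(n-1)$-intervals are those of the model.
Lemma~\ref{lem_graph} then shows that $A(n)$ is a multiple of $A'(n)$,
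which is $2$ or $n$. Hence $B(n)\ge2B'(n)$.

For even $N$, equation~\eqref{eq_Euler} expresses $B(N)$ through earlier
values. So $n$ is odd. Comparing the equations for $B$ and $B'$ with
$N=n+1$, and using $A'(n+1)\ge2$, we get
\[
  \frac1{B(n)}>\frac1{B(n)}-\frac1{B(n+1)}
  =\frac1{B'(n)}-\frac1{B'(n+1)}\ge\frac1{2B'(n)} ,
\]
a contradiction.
\end{proof}

\section{Eulerian Sheffer posets}

\begin{definition}
Let $P$ be a locally finite poset that has a least element $\hz$, an
infinite chain, and only graded intervals. It is a \emph{Sheffer poset}
if all $n$-intervals $[x,y]$ with $x>\hz$ have the same number $B(n)$ of
maximal chains, and all $n$-intervals $[\hz,y]$ with $n\ge1$ have the
same number $D(n)$ of maximal chains. These two kinds of intervals are
called \emph{binomial intervals} and \emph{Sheffer intervals}.
\end{definition}

A Sheffer $n$-interval has $D(n)/(D(k)B(n-k))$ elements of rank $k\ge1$.
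For $n\ge2$ its numbers of atoms and of coatoms are
\[
  V(n)=\frac{D(n)}{B(n-1)}
  \qquad\text{and}\qquad
  C(n)=\frac{D(n)}{D(n-1)} .
\]
Counting only the coatoms above a fixed atom gives $C(n)\ge A(n-1)$.

Now let $P$ be Eulerian. Then $D(1)=1$ and $D(2)=2$. With
$d(t)=\sum_{n\ge1}t^n/D(n)$, the Eulerian condition on the Sheffer
intervals is
\begin{equation}\label{eq_Euler_Sheffer}
  d(t)+d(-t)\,b(t)=0 .
\end{equation}
Choose $x>\hz$ on an infinite chain. The elements $y\ge x$ form an
Eulerian binomial poset with factorial function $B$. By
Theorem~\ref{thm_binomial} and Lemma~\ref{lem_structure}, either
$B(n)=2^{n-1}$ and all binomial intervals of $P$ are butterflies, or
$B(n)=n!$ and all of them are Boolean. We treat the first alternative
here and the second in Section~\ref{sec_Boolean}.

\begin{theorem}[{\cite[Theorem~3.11]{ER}}]\label{thm_butterfly}
An Eulerian Sheffer poset with $B(n)=2^{n-1}$ for $n\ge1$ has the
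following properties.
\begin{enumerate}
\item[(i)] $C(3)\ge2$. Each Sheffer $3$-interval is obtained from the
face posets of polygons with $q_1,\dots,q_r\ge2$ sides, where
$\sum q_i=C(3)$, by identifying their least elements and identifying
their greatest elements.
\item[(ii)] For $m\ge2$ we have $C(2m)=2$, and the two coatoms of a
Sheffer $2m$-interval cover the same elements.
\item[(iii)] For $m\ge2$ the number $C(2m+1)$ is even. The coatoms of a
Sheffer $(2m+1)$-interval fall into pairs, and the members of a pair
cover the same two elements.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The graph of the interval is loopless and $2$-regular, so it is a
disjoint union of cycles.

(ii) By~\eqref{eq_Euler_Sheffer} the series $(2-t)\,d(t)$ is odd. Its
coefficient of $t^{2m}$ gives $D(2m)=2D(2m-1)$. An element of rank
$2m-2$ is covered by two coatoms, hence by both.

(iii) Let $c$ be a coatom of the interval $[\hz,y]$, and choose $x<c$ of
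rank $2m-2$. Then $[x,y]\cong T_3$, so $c$ and one other coatom $c'$ both
cover the two atoms of $[x,y]$. By~(ii) they cover nothing else. No
third coatom covers these two elements, since $2$-intervals are
diamonds.
\end{proof}

To \emph{double} an element is to replace it by two incomparable copies
that inherit its relations to the other elements;
compare~\cite{BayerHetyei}. The next statement is
\cite[Theorem~3.12]{ER}, where the doubling is written as a rank
product.

\begin{corollary}
In the setting of Theorem~\ref{thm_butterfly}, a Sheffer interval
$[\hz,y]$ of length $n\ge3$ arises from a graded poset $Q$ by doubling
all elements of ranks $3,\dots,n-1$. In $Q$, each atom is covered by two
elements, each element of rank $2,\dots,n-1$ is covered by one element,
and each element of rank $k\ge4$ covers $C(k)/2$ elements. The intervals
$[\hz,z]$ of length $3$ in $Q$ are as in part~(i).
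\end{corollary}

\begin{proof}
Let $z<y$ have rank at least $3$, and let $w\le y$ cover $z$. By (ii) or
(iii), applied to $[\hz,w]$, some $z'\ne z$ below $w$ covers the same
elements as $z$. Call it a twin of $z$. For any $x$ covered by $z$, the
elements $z$ and $z'$ are the two atoms of the butterfly $[x,y]$. Hence
the twin is unique, twins are covered by the same elements of $[\hz,y]$,
and the two covers of an element of rank $2,\dots,n-2$ are twins. An
atom has two covers as well, and these have rank $2$. Identifying each
pair of twins therefore gives the required poset $Q$.
\end{proof}

\section{Eulerian Sheffer posets with $B(n)=n!$}\label{sec_Boolean}

Throughout this section $P$ is an Eulerian Sheffer poset with $B(n)=n!$.
Thus its binomial intervals are Boolean and $C(k+1)\ge k$. Write
$\Sigma^*(R)$ for the poset obtained from $R$ by doubling its least
element and then adjoining a new least element.

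\begin{theorem}[{\cite[Theorem~4.1]{ER}}]\label{thm_Boolean}
One of the following holds for all $n\ge2$:
\begin{enumerate}
\item[(i)] $D(n)=2\,(n-1)!$, and the Sheffer $n$-intervals are
isomorphic to $\Sigma^*(B_{n-1})$;
\item[(ii)] $D(n)=n!$, and the Sheffer $n$-intervals are isomorphic
to $B_n$;
\item[(iii)] $D(n)=2^{n-1}(n-1)!$, and each Sheffer $n$-interval that is
a lattice is isomorphic to the face lattice of the $(n-1)$-dimensional
cube.
\end{enumerate}
\end{theorem}

We call these three functions, with the value $1$ at $n=1$, the
\emph{models}. They are realized by $\Sigma^*(\mathbb B)$, by
$\mathbb B$, and by the poset of finite-dimensional faces of an
infinite-dimensional cube.

Equation~\eqref{eq_Euler_Sheffer} now says that $e^{-t/2}d(t)$ is odd.
For the three models this series is $t\cosh(t/2)$, $2\sinh(t/2)$ and
$t$, respectively. Put
\[
  E(k)=\frac1{D(k)}-\frac2{D(k+1)}
      =\frac1{D(k)}\left(1-\frac2{C(k+1)}\right),
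\]
and note that $E(k)>0$ for $k\ge3$. Primes will refer to a model. The
next lemma is a linear form of \cite[Lemma~4.8]{ER}.

\begin{lemma}\label{lem_compare}
Suppose that $D$ first differs from a model $D'$ at $n$. Then $n$ is
odd, $n\ge3$, and
\begin{align}
  E(n)&=E'(n), \label{eq_first}\\
  E(n+2)&=E'(n+2)+\frac1{12}\left(\frac1{D(n)}-\frac1{D'(n)}\right).
  \label{eq_second}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta_k=1/D(k)-1/D'(k)$. The series
$e^{-t/2}\sum_{k\ge n}\delta_kt^k$ is odd and begins with $\delta_nt^n$.
So $n$ is odd, and $n\ne1$ because $D(1)=D'(1)$. The coefficients of
$t^{n+1}$ and $t^{n+3}$ vanish:
\[
  \delta_{n+1}-\frac{\delta_n}{2}=0,\qquad
  \delta_{n+3}-\frac{\delta_{n+2}}{2}+\frac{\delta_{n+1}}{8}
  -\frac{\delta_n}{48}=0 .
\]
Hence $\delta_n-2\delta_{n+1}=0$ and
$\delta_{n+2}-2\delta_{n+3}=\delta_n/12$.
\end{proof}

\begin{proposition}\label{prop_small}
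If $C(3)=2$ then $D$ is model (i), and if $C(3)=3$ then $D$ is
model~(ii).
\end{proposition}

\begin{proof}
Suppose that $D$ first differs from the stated model $D'$ at $n$, so
$n\ge4$. Since $V(3)=C(3)$, Lemma~\ref{lem_graph} shows that $V(n)$ is a
multiple of $V'(n)$, which is $2$ or $n$. Hence $D(n)\ge2D'(n)$. But
$C'(n+1)\ge n\ge4$, so~\eqref{eq_first} gives
\[
  \frac1{D(n)}>E(n)=E'(n)\ge\frac1{2D'(n)} ,
\]
a contradiction.
\end{proof}

For the remaining case we need one more combinatorial fact. If a coatom
$c$ of an interval covers an element $z$, let $z^*$ denote the unique
coatom other than $c$ that covers $z$.

\begin{lemma}\label{lem_pigeon}
If $n\ge3$ and $C(n)<2(n-1)$, then $C(n+1)>C(n)$.
\end{lemma}

\begin{proof}
Assume that $C(n+1)\le C(n)$, and fix a coatom $c$ of a Sheffer
$(n+1)$-interval $[\hz,y]$. It covers $C(n)$ elements, and there are
fewer than $C(n)$ other coatoms. So $z^*=w^*$ for two distinct elements
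$z$ and $w$ covered by $c$. No atom $a$ lies below both $z$ and $w$,
because two coatoms of the Boolean algebra $[a,y]$ cover only one common
element. Counting the atoms below $c$ gives $V(n)\ge2V(n-1)$. Since
$V(n)/V(n-1)=C(n)/(n-1)$, this contradicts the hypothesis.
\end{proof}

\begin{proposition}\label{prop_cube}
If $C(3)\ge4$ then $D$ is model (iii).
\end{proposition}

\begin{proof}
For model (iii) and $k\ge2$ we have
\[
  C'(k)=2k-2
  \qquad\text{and}\qquad
  E'(k)=\frac1{2k\,D'(k-1)} .
\]
Suppose that $D$ first differs from $D'$ at $n$, and put $h=C(n)$. Then
$h\ne2n-2$. Also $h\ge4$: for $n=3$ this is the hypothesis, and for
$n\ge5$ it follows from $h\ge n-1$.

If $h\ge2n-1$, multiply~\eqref{eq_second} by $12D'(n)$. Since
$E(n+2)>0$, we obtain
\[
  0<\frac3{n(n+2)}+\frac{2n-2}{h}-1
   \le\frac3{n(n+2)}-\frac1{2n-1}
   =-\frac{(n-1)(n-3)}{n(n+2)(2n-1)}\le0 .
\]

If $h\le2n-3$, then $C(n+1)\ge h+1$ by Lemma~\ref{lem_pigeon}.
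Multiplying~\eqref{eq_first} by $D(n)=h\,D'(n-1)$, we obtain
\[
  \frac{h-1}{h+1}\le1-\frac2{C(n+1)}=\frac{h}{2n}\le\frac{h}{h+3} .
\]
This gives $h\le3$, again a contradiction.
\end{proof}

\begin{proposition}\label{prop_lattice}
If $D$ is model (iii) and a Sheffer $(m+1)$-interval $[\hz,y]$ is a
lattice, then it is isomorphic to the face lattice of the
$m$-dimensional cube.
\end{proposition}

\begin{proof}
We may assume that $m\ge2$. There are $2m$ coatoms. A coatom $c$ covers
$2m-2$ elements $z$, and the coatoms $z^*$ are distinct because
$z=c\wedge z^*$. So exactly one coatom $\bar c$ covers none of the
elements covered by $c$. The coatoms thus form $m$ pairs $\{c,\bar c\}$.

For $x>\hz$ let $F(x)$ be the set of coatoms above $x$. Since $[x,y]$ is
Boolean, $F(x)$ contains at most one member of each pair, and $x$ is the
meet of $F(x)$. Therefore $F$ embeds $(\hz,y]$ in the poset of all sets
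containing at most one member of each pair, ordered by reverse
inclusion. This is the poset of the $3^m$ nonempty faces of the
$m$-dimensional cube. The embedding is onto, because $(\hz,y]$ has
\[
  \sum_{k=0}^{m}\frac{D(m+1)}{D(k+1)\,(m-k)!}
  =\sum_{k=0}^{m}\binom mk2^{m-k}=3^m
\]
elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Boolean}]
Since $C(3)\ge2$, Propositions~\ref{prop_small} and~\ref{prop_cube} show
that $D$ is one of the three models. In case (i) we have $V(k)=2$ for
all $k\ge2$. A Sheffer $n$-interval $[\hz,y]$ then has two atoms $a$ and
$a'$, both of which lie below all its elements of rank at least $2$. As
$[a,y]\cong B_{n-1}$, the interval is $\Sigma^*(B_{n-1})$. The intervals
in case (ii) are described by Lemma~\ref{lem_structure}, and those in
case (iii) by Proposition~\ref{prop_lattice}.
\end{proof}

\section{Concluding remarks}

The infinite chain serves only to supply long enough intervals. A first
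difference at rank $n$ is refuted with intervals of length at most $n+1$
in Theorem~\ref{thm_binomial} and Proposition~\ref{prop_small}, and of
length at most $n+3$ in Proposition~\ref{prop_cube}. The last bound
cannot be lowered for $n=3$. The face lattice of the $120$-cell has
length $5$, Boolean binomial intervals and $C(3)=5$. For this value
equation~\eqref{eq_second} gives $E(5)=0$, which is how~\cite{ER} also
excludes length $6$.

The Boolean half of Lemma~\ref{lem_structure} is close to a theorem of
Stanley that recognizes Boolean algebras from their $3$-intervals and a
connectivity condition; see \cite[Lemma~8]{Grabiner}
and~\cite{FarleySchmidt}. Here the number of atoms replaces
connectivity.

Ehrenborg and Readdy go on to deduce from the classification which
infinite Eulerian binomial and Sheffer posets are lattices, and they
construct many non-lattice intervals with the cubical factorial
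functions. We refer to~\cite{ER} for these applications and examples.

\end{document}
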